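# Exact relaxation rate for space-dependent stochastic resetting: General shortcuts to confinement and their limits

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider an overdamped Brownian particle in one dimension that is reset to the origin. The potential and the resetting rate are arbitrary nondecreasing functions of the distance to the origin. We prove that the spatial distribution relaxes at a rate exactly equal to the lowest odd energy of the associated quantum Hamiltonian. This rate is between one and four times that of the equilibrium dynamics with the same stationary distribution, and both factors are optimal. In a harmonic trap, every such resetting rate relaxes faster than any static potential that gives the same variance. The integrated relaxation time of the variance is also shorter than after a stiffness quench, unless the rate is constant. The shortcut to confinement that Roldán and Gupta observed numerically for one resetting profile thus holds for all monotone profiles, and its size is universally bounded.

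## I. INTRODUCTION

A trap needs time to act. A Brownian particle with diffusion coefficient $D$, placed in a static potential that confines it to a variance $\sigma^2$, cannot relax at a rate above $D/\sigma^2$. Stochastic resetting [1,2] confines a particle by jumps that break detailed balance, so it need not obey this limit.

Space-dependent resetting has been studied mainly through first-passage times and stationary states [3–5]. Roldán and Gupta [6] mapped the motion between resets to a quantum problem and solved for the stationary state of a harmonic trap with an energy-dependent rate. For one value of that rate, their simulations showed the variance relaxing faster than after a stiffness quench. They called this a shortcut to confinement.

Later results on relaxation concern constant rates, for which resetting simply shifts the nonzero eigenvalues [7]. Goerlich, Keidar and Roichman [8] found that a free particle under constant resetting outruns the V-shaped trap with the same stationary distribution. Sherf *et al.* [9] treated the harmonic trap, and left anharmonic potentials and space-dependent rates for future work. The closest mathematical results concern Brownian motion that jumps on reaching the ends of an interval. Its spectral gap is the second Dirichlet eigenvalue [10–12], but a constant drift can destroy this property [13].

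In this paper, we let the potential $V$ and the rate $r$ be any even functions that are nondecreasing in $|x|$. We prove the following.

(i) The relaxation rate $\Gamma$ equals the lowest odd energy $E_1$ of the quantum Hamiltonian of Ref. [6].

(ii) If $\Gamma_{\rm eq}$ is the spectral gap of the equilibrium dynamics with the same stationary distribution, then $\Gamma_{\rm eq}\le\Gamma\le4\Gamma_{\rm eq}$. Neither constant can be improved.

(iii) For a harmonic trap or a free particle, $D/\sigma^2<\Gamma\le4D/\sigma^2$, where $\sigma^2$ is the stationary variance.

(iv) In the protocol of Ref. [6], the integrated relaxation time of the variance is at most that of the quench, with equality only for constant $r$. For a rate proportional to the energy, of any strength, the asymptotic decay of the variance is also strictly faster.

## II. GENERAL FORMALISM

### A. Model of study: monotone resetting in a confining potential

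Between resets, the particle obeys

$$\dot x=-\mu V'(x)+\eta(t),\qquad\langle\eta(t)\eta(t')\rangle=2D\delta(t-t'),$$

with $D=\mu k_{\rm B}T$. It jumps to the origin at rate $r(x)$. We use units in which $D=k_{\rm B}T=1$.

Both $V$ and $r$ are even and nondecreasing in $|x|$. The potential is continuously differentiable on $[0,\infty)$, with $V(0)=0$, and it may vanish identically. The rate is finite, nonnegative, piecewise continuous and not identically zero. Integrals without limits run over $(0,\infty)$.

With $\rho=e^{-V}\le1$, the motion prior to the first reset is governed by

$$\mathcal Hf=-\rho^{-1}(\rho f')'+rf .$$

The substitution $f\to\rho^{1/2}f$ turns $\mathcal H$ into the Hamiltonian of Ref. [6],

$$H_{\rm q}=-\partial_x^2+\tfrac14V'^2-\tfrac12V''+r .$$

The bottom of its odd spectrum is

$$E_1=\inf_{f(0)=0}\frac{\int\rho\,(f'^2+rf^2)\,dx}{\int\rho f^2\,dx}>0, \tag{1}$$

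where $f$ has compact support. For a discrete spectrum, $E_1$ is the first excited level.

Let $P(x,t|x_0)$ be the distribution in the presence of resets, and $P_{\rm st}$ its stationary limit. We will show that, for every $x_0\neq0$,

$$\Gamma\equiv-\lim_{t\to\infty}\frac1t\ln\int_{-\infty}^{\infty}\big|P(x,t|x_0)-P_{\rm st}(x)\big|\,dx=E_1 . \tag{2}$$

For $x_0=0$ the decay is at least as fast. Odd modes do not feel the reinjection at the origin, so they decay with the odd levels of $H_{\rm q}$. Even modes do feel it. Their rates are in general not levels of $H_{\rm q}$ and may be complex. The task is to show that none of them is slower than $E_1$.

### B. Relaxation rate from the quantum Hamiltonian

#### 1. Decaying solutions and the renewal formula

For $a<E_1$, Sturm–Liouville theory [14] gives a unique solution $\psi_a$ of $\mathcal H\psi=a\psi$ on $x>0$ such that $\psi_a(0)=1$ and $\int\rho[\psi_a'^2+(1+r)\psi_a^2]\,dx<\infty$. This solution is positive.

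The current $J=-\rho\psi_a'$ obeys $J'=-(r-a)\rho\psi_a$, so it is monotone at large $x$. Since $\int J^2/\rho\,dx<\infty$ and $\rho\le1$, it tends to zero. Hence

$$J(x)=\int_x^\infty[r(y)-a]\,\rho\psi_a\,dy . \tag{3}$$

In particular, $\rho\psi_a$ is integrable whenever $a\ne r(\infty)$.

For a particle started at the origin we identify $x$ with $|x|$. Tildes denote Laplace transforms in time. The transformed propagator prior to the first reset, $\widetilde P_{\rm no\,res}$, is proportional to $\rho\psi_{-s}$. The renewal formula of Ref. [6] is $\widetilde P=\widetilde P_{\rm no\,res}/(1-\widetilde P_{\rm res})$, where $P_{\rm res}$ is the density of the first-reset time. Since $1-\widetilde P_{\rm res}=s\int\widetilde P_{\rm no\,res}\,dx$, it gives

$$\widetilde P(x,s|0)=\frac{\rho(x)\psi_{-s}(x)}{s\int\rho\psi_{-s}\,dy}. \tag{4}$$

The stationary density is therefore proportional to

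$$p=\rho h,\qquad h\equiv\psi_0 .$$

By Eq. (3), $h$ is strictly decreasing.

#### 2. An auxiliary diffusion

Fix $0<a<E_1$ with $a\neq r(\infty)$, and write $\psi=\psi_a$. Let $Y_t$ be the diffusion on $[0,\infty)$ with generator

$$\mathcal Af=(\rho\psi^2)^{-1}(\rho\psi^2f')',$$

reflected at the origin and started there. This is a Doob transform of $\mathcal H$. It is recurrent, with stationary density $\pi\propto\rho\psi^2$.

The slope $\psi'(0)$ need not vanish. A nonzero slope amounts to adding a $\delta$-function to $r$ at the origin, and a reset from the origin to itself changes nothing. This freedom lets $a$ go beyond the ground-state energy, up to $E_1$.

Since $\mathcal H(\psi f)=\psi\,(a-\mathcal A)f$, the solution of $\mathcal Af=(s+a)f$ that is square integrable with respect to $\pi$ is $\psi_{-s}/\psi$. The density $P_Y(x,t)$ of $Y_t$ thus has a Laplace transform, at argument $s+a$, proportional to $\rho\psi\psi_{-s}$. Define

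$$K_t(x)=e^{-at}\frac{P_Y(x,t)}{\psi(x)},\qquad g(t)=\Big\langle\frac1{\psi(Y_t)}\Big\rangle .$$

Then $\widetilde K\propto\rho\psi_{-s}$, $\int K_t\,dx=e^{-at}g(t)$ and $g(0)=1$. Equation (4) becomes

$$\widetilde P(x,s|0)=\Big(1+\frac as\Big)\frac{\widetilde K(x,s)}{1+\widetilde M(s)},\qquad M(dt)=e^{-at}\,dg(t). \tag{5}$$

#### 3. The total variation of $g$ is at most one

The current $J$ is nondecreasing where $r\le a$ and positive where $r>a$. If $r\le a$ everywhere, Eq. (3) gives $J\le0$. In all cases there is an $x_*\in[0,\infty]$ such that $\psi$ is nondecreasing on $(0,x_*)$ and nonincreasing on $(x_*,\infty)$. We split

$$\frac1\psi=u_\downarrow+u_\uparrow,\qquad u_\downarrow(x)=\frac1{\psi(\min(x,x_*))}.$$

Here $u_\downarrow$ is nonincreasing with $u_\downarrow(0)=1$. The function $u_\uparrow$ is nondecreasing with $u_\uparrow(0)=0$, and it is integrable with respect to $\pi$.

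Two continuous paths cannot cross without meeting. Since $Y$ starts at the lowest point, coupling it to a copy started higher shows that $Y_t$ is stochastically increasing in $t$ and stochastically smaller than $\pi$. So $\langle u_\downarrow(Y_t)\rangle$ decreases from $1$ and stays above $\langle u_\downarrow\rangle_\pi$. Likewise, $\langle u_\uparrow(Y_t)\rangle$ increases from $0$ and stays below $\langle u_\uparrow\rangle_\pi$. Both are continuous in $t$, and

$$\int|dg|\le1-\langle u_\downarrow\rangle_\pi+\langle u_\uparrow\rangle_\pi . \tag{6}$$

We now show that $\langle u_\uparrow\rangle_\pi\le\langle u_\downarrow\rangle_\pi$. This is trivial if $x_*=\infty$, since then $u_\uparrow=0$. Otherwise, put

$$m(x)=\int_x^\infty\rho\psi\,dy,\qquad\Delta(x)=2\int_x^\infty\rho\psi^2dy-\psi(x)m(x).$$

Then

$$\big(\langle u_\downarrow\rangle_\pi-\langle u_\uparrow\rangle_\pi\big)\int\rho\psi^2dx=\int_0^{x_*}\rho\psi\,dx+\frac{\Delta(x_*)}{\psi(x_*)} ,$$

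so it suffices to prove $\Delta(x_*)\ge0$. Differentiation gives $\Delta'=\Theta/\rho$, where $\Theta=Jm-\rho^2\psi^2$, and

$$\Theta'=\rho\psi\,[J-(r-a)m]+2V'\rho^2\psi^2\ge0 . \tag{7}$$

The bracket is nonnegative by Eq. (3), because $r$ is nondecreasing. The last term is nonnegative because $V$ is nondecreasing.

Since $\Theta\le Jm\to0$ at infinity, Eq. (7) gives $\Theta\le0$ everywhere. Thus $\Delta$ is nonincreasing. It tends to zero because $\psi$ is bounded beyond $x_*$, so $\Delta(x_*)\ge0$. We conclude that

$$\int|dg|\le1,\qquad 0<g\le2 . \tag{8}$$

#### 4. Relaxation from the reset point

Take $0<b<a$. Since $dg$ has no atom at $t=0$, Eq. (8) implies

$$\int e^{bt}\,|M|(dt)<1. \tag{9}$$

The series of convolutions $W=\sum_{n\ge0}(-M)^{*n}$ therefore converges, with $\int e^{bt}|W|(dt)<\infty$ and $\widetilde W=1/(1+\widetilde M)$.

Let $N=K*W$, the convolution being in time. From $\|K_t\|_1\le2e^{-at}$ we get $\|N_t\|_1=O(e^{-bt})$. Inverting Eq. (5) gives

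$$P(\cdot,t|0)=N_t+a\int_0^tN_{t'}\,dt' .$$

The right side converges to $a\int N_{t'}\,dt'=\lim_{s\to0}s\widetilde P=P_{\rm st}$, and

$$\|P(\cdot,t|0)-P_{\rm st}\|_1=O(e^{-bt}). \tag{10}$$

As $a$ can be taken arbitrarily close to $E_1$, this holds for every $b<E_1$.

#### 5. Relaxation from an arbitrary point

Let $x_0>0$. Let $T_0$ be the first time at which the particle is at the origin, whether by diffusion or by a reset, and let $S(t)$ be the probability that $T_0>t$.

Denote by $\varphi$ the solution of $\mathcal H\varphi=a\varphi$ with $\varphi(0)=0$ and $\varphi'(0)=1$. The Dirichlet Green function gives

$$\int e^{at}S(t)\,dt=\psi(x_0)\int_0^{x_0}\rho\varphi\,dy+\varphi(x_0)\,m(x_0)<\infty .$$

Hence $S(t)=O(e^{-at})$ and $\langle e^{bT_0}\rangle<\infty$. Conditioning on $T_0$ and using Eq. (10), we find that $\|P(\cdot,t|x_0)-P_{\rm st}\|_1=O(e^{-bt})$ for every $b<E_1$.

For the opposite bound, note that the distribution is symmetric after $T_0$. The probabilities of the two half-lines thus differ by exactly $S(t)$, and

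$$\|P(\cdot,t|x_0)-P_{\rm st}\|_1\ge S(t).$$

An additional absorbing point at $L>x_0$ can only lower $S(t)$. This gives $S(t)\ge c_Le^{-E_1(L)t}$ with $c_L>0$, where $E_1(L)$ is the lowest Dirichlet level on $(0,L)$. By Eq. (1), $E_1(L)\to E_1$ as $L\to\infty$. This completes the proof of Eq. (2).

## III. EXACTLY SOLVED EXAMPLES

### A. Constant and linear rates

A constant rate shifts $E_1$ by $r$, in agreement with Ref. [7]. In the harmonic trap $V=kx^2/2$, where $k=\mu\kappa$ and $\kappa$ is the stiffness, this gives $\Gamma=k+r$.

For the V-shaped trap $V=v|x|$ with the rate $r=\alpha|x|$, the odd eigenfunctions are Airy functions. With $a_1\simeq-2.338$ the first zero of ${\rm Ai}$, we obtain

$$\Gamma=\tfrac14v^2+|a_1|\,\alpha^{2/3}.$$

### B. Free particle with a reset-free window

Let $V=0$, with $r=0$ for $|x|<\ell$ and $r=r_0$ outside [3]. Then $H_{\rm q}$ is a square well. If $\ell\sqrt{r_0}\le\pi/2$, it has no odd bound state and $\Gamma=r_0$. Otherwise, $\Gamma$ is the smallest positive root of

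$$\sqrt\Gamma\cot(\ell\sqrt\Gamma)=-\sqrt{r_0-\Gamma}.$$

The limit $r_0\to\infty$ gives $\pi^2/\ell^2$, the value known for jumps from the boundary [10–12].

With $\lambda=\ell\sqrt{r_0}$, the function $h$ is linear inside the window and exponential outside, and

$$r_0\sigma^2=2+\frac{\lambda^3/3+\lambda^4/12}{1+\lambda+\lambda^2/2}.$$

At $\lambda=\pi/2$ this gives $\Gamma\sigma^2\simeq2.47$, above the value $2$ for a constant rate.

### C. Harmonic trap with energy-dependent resetting of any strength

Let $V=kx^2/2$ and $r=\alpha x^2$, with $k,\alpha>0$. Define

$$\omega=\sqrt{k^2+4\alpha},\qquad q=\frac{\omega-k}{\omega+k}\in(0,1).$$

The levels of $H_{\rm q}$ are $E_n=(n+\frac12)\omega-\frac k2$, so

$$\Gamma=\tfrac12(3\omega-k). \tag{11}$$

We next consider the variance in the protocol of Ref. [6], where the particle starts at equilibrium in the trap. Gaussian integration of the oscillator propagator gives the probabilities of no reset up to time $t$, from the origin and from equilibrium:

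$$Q(t)=e^{-E_0t}\sqrt{\frac{1+q}{1+qe^{-2\omega t}}},\qquad Q^{\rm eq}(t)=e^{-E_0t}\sqrt{\frac{1-q^2}{1-q^2e^{-2\omega t}}}.$$

We write $Q=e^{-E_0t}g$ and $M=e^{-E_0t}dg$, which is now a positive measure, and set $P^{\rm eq}_{\rm res}=-\dot Q^{\rm eq}$. The mean number of resets per unit time is $\alpha\langle x^2(t)\rangle$. Renewal at each reset gives

$$\alpha\int e^{-st}\langle x^2(t)\rangle\,dt=\frac{\widetilde P^{\rm eq}_{\rm res}(s)}{s\widetilde Q(s)}=\frac{(s+E_0)\widetilde P^{\rm eq}_{\rm res}(s)}{s\,[1+\widetilde M(s)]}. \tag{12}$$

Choose $b=(3\omega+k)/2$, so that $\delta\equiv(b-E_0)/2\omega=1/(1+q)>1/2$. Substituting $y=e^{-2\omega t}$ and using $(1+qy)^{-3/2}\le(1+qy)^{\delta-2}$, we get

$$\int e^{bt}M(dt)=\frac{q\sqrt{1+q}}2\int_0^1\frac{y^{-\delta}\,dy}{(1+qy)^{3/2}}\le\frac12(1+q)^{\frac12+\frac1{1+q}}<1 .$$

The last step holds because $(\frac12+\frac1z)\ln z$ is strictly increasing on $[1,2]$ and equals $\ln2$ at $z=2$.

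The numerator on the right of Eq. (12) is the transform of an atom plus a density of order $e^{-E_2t}$, and $E_2>b$. The inversion of Sec. II B 4 therefore yields

$$\langle x^2(t)\rangle-\sigma^2=O\big(e^{-(3\omega+k)t/2}\big). \tag{13}$$

After a stiffness quench to the same $\sigma^2$, the variance decays at the rate $2/\sigma^2$. Using $\alpha\sigma^2=1/\widetilde Q(0)$ and $1+\widetilde M(0)<g(\infty)=\sqrt{1+q}$, we find

$$\frac2{\sigma^2}=(\omega+k)[1+\widetilde M(0)]<\sqrt{2\omega(\omega+k)}<\frac{3\omega+k}2 . \tag{14}$$

Equations (13) and (14) show that resetting is strictly faster for every $\alpha>0$.

The case simulated in Ref. [6] is $\alpha=3k^2/4$, for which $\omega=2k$ and $q=1/3$. With $\nu=(s+E_2)/4k$ and $c=3^{-3/2}$,

$$\nu\,[1+\widetilde M]=\nu+c+c\,\nu\sum_{n\ge1}\binom{-3/2}{n}\frac{3^{-n}}{\nu+n}. \tag{15}$$

For ${\rm Re}\,\nu\ge-1/2$, the modulus of the sum is below $1.23$, and $1.23\,c<1/4$. All zeros in this half-plane thus satisfy $|\nu|<0.26$. By Rouché's theorem on $|\nu|=1/2$ there is exactly one, so it is real. Summing the series gives $\nu\simeq-0.215$, or $s\simeq-5.36k$. The numerator of Eq. (12) does not vanish there, since

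$$\widetilde P^{\rm eq}_{\rm res}=\sqrt{\frac89}\,\sum_{n\ge0}\binom{2n}n\frac{36^{-n}E_{2n}}{E_{2n}+s}\simeq-0.36 .$$

The variance therefore decays at the rate $5.36k$, against $2/\sigma^2\simeq3.41k$ for the quench. The asymptotic speed-up is $1.57$, which is smaller than the value of about $3$ obtained from the fit in Ref. [6]. For the full distribution, Eq. (11) gives $\Gamma=5k/2$, against $1/\sigma^2\simeq1.70k$.

## IV. SHORTCUTS TO CONFINEMENT

We now return to arbitrary monotone rates. For a positive, integrable weight $w$, define

$$\Lambda[w]=\inf_{f(0)=0}\frac{\int wf'^2\,dx}{\int wf^2\,dx}.$$

Substituting $f\to hf$ in Eq. (1) gives

$$\Gamma=\Lambda[\rho h^2]=\Lambda[ph]. \tag{16}$$

### A. Comparison at equal stationary distribution

The potential $-\ln P_{\rm st}$ produces the same stationary distribution without resets [15]. It is even, so its spectral gap lies in the odd sector: $\Gamma_{\rm eq}=\Lambda[p]$.

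Given $f$ with $f(0)=0$, the function $f(\min(x,L))$ is an admissible trial function. Indeed, cutting it off far away costs arbitrarily little, since $w$ is integrable. Hence

$$\int_0^Lwf'^2dx\ge\Lambda[w]\int_0^Lwf^2dx . \tag{17}$$

A bounded, positive, nonincreasing function $\theta$ is a superposition of indicators of intervals $[0,L]$, with $L\le\infty$. Equation (17) thus gives $\Lambda[\theta w]\ge\Lambda[w]$. Taking first $\theta=h$ and then $\theta=\rho$, we obtain

$$\Lambda[p]\le\Lambda[ph]\le\Lambda[p^2]. \tag{18}$$

The first inequality is an instance of the principle that breaking detailed balance speeds up convergence [16].

To bound $\Lambda[p^2]$, let $f$ be the increasing ground state of $-(pf')'=\lambda pf$ on $[0,L]$, with $f(0)=f'(L)=0$. The level $\lambda$ is at most the lowest level with $f(L)=0$, which tends to $\Lambda[p]$ as $L\to\infty$. Integrating the derivative of $(pff')^2$ over $[0,L]$ gives

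$$\int_0^Lp^2ff'^3dx=\lambda\int_0^Lp^2f^3f'\,dx .$$

With $\xi=f'/f\ge0$ and averages taken with the weight $p^2f^4$, this reads $\langle\xi^3\rangle=\lambda\langle\xi\rangle$. Since $\langle\xi^2\rangle\langle\xi\rangle\le\langle\xi^3\rangle$, we have $\langle\xi^2\rangle\le\lambda$.

Applying Eq. (17) to $w=p^2$ and the function $f^2$ now gives $\Lambda[p^2]\le4\langle\xi^2\rangle\le4\lambda$. Letting $L\to\infty$ and using Eqs. (16) and (18), we arrive at

$$\Gamma_{\rm eq}\le\Gamma\le4\,\Gamma_{\rm eq}. \tag{19}$$

Both constants are optimal. For a free particle with constant rate, $p=e^{-\sqrt r x}$, so $\Gamma=r$ and $\Gamma_{\rm eq}=r/4$. The protocol of Ref. [8] therefore has the largest asymptotic speed-up in the whole class. For a harmonic trap with constant rate, $\Gamma=k+r$ and $\Gamma_{\rm eq}\ge\Lambda[\rho]=k$, so the ratio tends to one as $r\to0$.

### B. Comparison at equal variance

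The trial function $x-\langle x\rangle$ shows that any static potential with variance $\sigma^2$ has a spectral gap of at most $1/\sigma^2$. The harmonic potential attains this value. Equation (19) therefore gives $\Gamma\le4/\sigma^2$.

We now show that $\Gamma>1/\sigma^2$ when $V=kx^2/2$ with $k\ge0$. From here on, $J=-\rho h'>0$, so that

$$p'=-kxp-J,\qquad J'=-rp .$$

Both $p$ and $J$ decay faster than any power of $x$. Define

$$R=\frac1{\sigma^2}-k,\qquad B(x)=\int_0^x\Big(1-\frac{y^2}{\sigma^2}\Big)p\,dy,\qquad C=xp-B .$$

Then $B>0$ for $x>0$, $B(\infty)=0$ and $C'=Rx^2p-xJ$. It follows that

$$2C+x^2J=\int_0^x(2R-r)\,y^2p\,dy\ge0 . \tag{20}$$

To see the sign, note that the left side vanishes at infinity. Thus $2R$ is the average of $r$ with the weight $x^2p$, and in particular $R>0$. Since $r$ is nondecreasing, the integrand can only change sign from positive to negative.

The central step is the inequality

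$$G\equiv x^2JB-C^2>0\qquad(x>0). \tag{21}$$

Where $C\le0$, we have $|C|\le x^2J/2$ by Eq. (20), and $|C|<B$. So Eq. (21) holds there. Any point with $G\le0$ must therefore have $C>0$. We show that $G$ is strictly decreasing at such a point, using

$$G'=x^2p\,\Big[\Big(3-\frac{x^2}{\sigma^2}\Big)J-2RC-rB\Big]. \tag{22}$$

If $x^2\ge3\sigma^2$, the bracket is at most $-2RC<0$. On the interval $x^2<3\sigma^2$ we have $3-kx^2>0$ and

$$R\,(x^3p)'-(3-kx^2)\,C'=xJ\Big(3-\frac{x^2}{\sigma^2}\Big)\ge0 .$$

Hence $C'\le[Rx^3p/(3-kx^2)]'$ on this interval. Integrating from the origin gives $(3-kx^2)C\le Rx^2(B+C)$, that is,

$$\Big(3-\frac{x^2}{\sigma^2}\Big)C\le Rx^2B .$$

The condition $G\le0$ means $J\le C^2/(x^2B)$. The first term in the bracket of Eq. (22) is then at most $RC$, and the bracket is again negative.

Once $G\le0$, it would therefore decrease strictly forever. This contradicts $G(\infty)=0$ and proves Eq. (21).

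We now use a Barta-type estimate [17]. Let $w=ph$ and $z=B/(x^2p)$. Direct differentiation gives

$$-\frac{(wz)'}w-z^2=\frac1{\sigma^2}+\frac G{x^4p^2}.$$

Take $f$ Lipschitz and of compact support, with $f(0)=0$. Expanding $\int w(f'-zf)^2dx\ge0$ and integrating by parts, we get

$$\int wf'^2dx\ge\int wf^2\Big(\frac1{\sigma^2}+\frac G{x^4p^2}\Big)dx . \tag{23}$$

By Eqs. (16) and (21), $\Gamma\ge1/\sigma^2$. If $E_1$ is an eigenvalue, Eq. (23) extends to the minimizer by Fatou's lemma, and the inequality is strict. Otherwise $E_1$ is the edge of the continuous spectrum, which requires $k=0$ and bounded $r$. In that case $\Gamma=r(\infty)\ge2R=2/\sigma^2$.

Restoring units, we have shown that

$$\frac D{\sigma^2}<\Gamma\le\frac{4D}{\sigma^2}. \tag{24}$$

In a harmonic trap, every monotone resetting rate thus relaxes faster than every static potential with the same variance. The lower constant is optimal, as the limit of a small constant rate shows.

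### C. Relaxation of the variance

Finally, we take $k>0$ and start the particle at equilibrium, so that $\langle x^2(0)\rangle=1/k>\sigma^2$. The integrated relaxation time of the variance is

$$\tau=\frac{\int[\langle x^2(t)\rangle-\sigma^2]\,dt}{\langle x^2(0)\rangle-\sigma^2}.$$

The stiffness quench has $\tau_{\rm quench}=\sigma^2/2$. To evaluate $\tau$ under resetting, introduce the even functions defined for $x\ge0$ by

$$\chi(x)=2h(x)\int_0^x\frac B{\rho h^2}\,dy,\qquad\zeta=x^2-\chi .$$

They satisfy $\chi(0)=\chi'(0)=0$ and $\mathcal H\chi=2(x^2/\sigma^2-1)$. By Eq. (20),

$$\rho h^2(\zeta/h)'=2C+x^2J\ge0 .$$

Hence $\zeta\ge0$ and $0\le\chi\le x^2$.

Because $\chi(0)=0$, the generator of the full dynamics acts on $\chi$ as $-\mathcal H$. Thus $d\langle\chi\rangle/dt=-(2/\sigma^2)[\langle x^2(t)\rangle-\sigma^2]$. Resets only reduce $|x|$, so the fourth moment stays bounded, and Eq. (2) implies $\langle\chi\rangle\to\langle\chi\rangle_{\rm st}$. Integrating over time gives

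$$\frac\tau{\tau_{\rm quench}}=1-\frac{\langle\zeta\rangle_0-\langle\zeta\rangle_{\rm st}}{\langle x^2(0)\rangle-\sigma^2}, \tag{25}$$

where $\langle\cdot\rangle_0$ is the initial average.

We claim that $\zeta$ is nondecreasing for $x>0$. It obeys

$$(\rho\zeta')'=\rho\,(2Rx^2-r\chi),\qquad\zeta'(0)=0 . \tag{26}$$

If $\zeta'$ were negative somewhere, there would be a point $x_1$ with both $\zeta'(x_1)<0$ and $r(x_1)\chi(x_1)>2Rx_1^2$. Since $\chi\le x^2$, this forces $r(x_1)>2R$. For $x>x_1$,

$$r\chi-2Rx^2\ge[r(x_1)-2R]\,x^2-r(x_1)\,\zeta .$$

The right side is positive at $x_1$, and it increases as long as $\zeta'<0$. By Eq. (26), $\rho\zeta'$ keeps decreasing, so $\zeta'\le\zeta'(x_1)<0$ for all $x>x_1$. This contradicts $\zeta\ge0$ and proves the claim.

Now $\langle\zeta\rangle_{\rm st}=\langle h\zeta\rangle_0/\langle h\rangle_0$, and $h$ is strictly decreasing in $|x|$. Therefore $\langle\zeta\rangle_{\rm st}<\langle\zeta\rangle_0$ unless $\zeta\equiv0$. By Eq. (20), $\zeta\equiv0$ exactly when $r$ is constant almost everywhere. Restoring units, Eq. (25) gives

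$$\tau\le\tau_{\rm quench}=\frac{\sigma^2}{2D}, \tag{27}$$

with equality only for a constant rate. The equality for constant rates was found in Ref. [9]. Equation (27) shows that any increase of the rate with energy turns it into a strict gain.

## V. CONCLUSIONS AND OUTLOOK

For monotone potentials and rates in one dimension, the quantum Hamiltonian of Ref. [6] determines the relaxation rate of the full resetting dynamics: $\Gamma=E_1$. This gives the sharp comparison (19) with equilibrium dynamics. In harmonic traps, it shows that the shortcut to confinement is a property of every monotone rate, Eq. (24), and Eq. (27) gives the corresponding statement for the variance. These comparisons concern instantaneous resets and sudden quenches. They do not include the energetic cost of resetting or time-dependent trap protocols [18].

Two questions remain open. First, $\tau$ is a signed integral, so Eq. (27) does not fix the asymptotic decay rate of the variance. We have shown that this rate exceeds $2D/\sigma^2$ only for rates proportional to the energy. Second, the largest possible value of $\Gamma\sigma^2/D$ lies between $2.47$ and $4$, by Sec. III B and Eq. (24). Finding it would identify the fastest monotone profile for a prescribed degree of confinement.
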